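\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsbsy,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\rv}[1]{\boldsymbol{\mathsf{#1}}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Topt}{T_{\mathrm{opt}}}
\newcommand{\clow}{\chi_{\mathrm{low}}}

\begin{document}

\title{A Short Proof of the Lower Bound on the Noncoherent Capacity Pre-log for the MIMO Channel with Temporally Correlated Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the lower bound of Koliander, Riegler, Durisi, Morgenshtern, and Hlawatsch on the noncoherent capacity pre-log of a temporally correlated Rayleigh block-fading multiple-input multiple-output (MIMO) channel. The bound holds for almost all coloring matrices. With $T$ transmit antennas, block length $L$, and correlation rank $Q$, it equals $T(1-1/L)$ if $TQ<L$ and there are enough receive antennas. We prove it for all values of the parameters. The earlier proofs show that a differential entropy is finite, using B\'ezout's theorem, an entropy bound for finite-to-one mappings, and subharmonic functions. All three can be dropped, because the pre-log only requires a density to exist. Furthermore, we replace the inductive construction of a nonsingular Jacobian matrix by one explicit zero-one coloring matrix for which the Jacobian matrix is triangular.
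\end{abstract}

\section{Introduction}\label{sec:intro}

We study the high signal-to-noise ratio (SNR) capacity of a multiple-input multiple-output (MIMO) fading channel whose statistics, but not whose realizations, are known at the two ends of the link. The fading follows the temporally correlated block-fading model of~\cite{live04}. Different blocks of $L$ channel uses fade independently, and inside a block, each of the links from $T$ transmit antennas to $R$ receive antennas has a correlation matrix of rank~$Q$. A single \emph{coloring matrix} describes all these correlations.

The capacity pre-log of this model was studied in~\cite{live04} for a single link and in~\cite{mo13} for one transmit antenna and several receive antennas. For MIMO channels, Koliander \emph{et al.}~\cite{ko12} found a lower bound that is valid for almost all (a.a.)\ coloring matrices. It equals $T(1-1/L)$ when $TQ<L$ and $R\geq T(L-1)/(L-TQ)$. In this range it is tight~\cite{ko14}, and for $T>1$ it exceeds the pre-log of the constant block-fading channel~\cite{zt02}.

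The proof in~\cite{ko12} has two parts. The algebraic part shows, by an induction over $R$ with specially designed pilot sets, that a Jacobian determinant is not identically zero. The analytic part deduces that a projection of the noiseless output has finite differential entropy. It relies on B\'ezout's theorem, an entropy bound for finite-to-one mappings, and the sub-mean-value property of subharmonic functions. The entropy bound was simplified in~\cite{ko13}. The journal version~\cite{ko14}, which contains the simplest complete proof known to us, retains all three tools and devotes a section and four appendices to the proof.

In this paper, we replace both parts by short arguments. In the analytic part, we only show that the projection \emph{has a density}, which follows from the inverse function theorem. A truncation of the density then yields the pre-log. In the algebraic part, we write down a coloring matrix for which each receive antenna hears at most one transmit antenna at a time. Each transmit antenna is handed from one receive antenna to the next, and the last symbol recovered at one serves as the pilot for the next. One formula specifies the handover times for all $T$, $R$, $L$, and $Q$, and neither an induction nor a determinant expansion is needed.

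Several of the underlying ideas are due to others. The Gaussian input and the reduction of genericity to a single nonzero Jacobian minor are taken from~\cite{ko12}. Lemma~\ref{lem:info} is a known fact about R\'enyi's information dimension~\cite{re59,wsv15,sb16}. Xiong \emph{et al.}~\cite{xi26} recently used information dimension to express achievable noncoherent pre-logs as differences of Jacobian ranks, and applied this to spatially sparse channels. Our analytic part is a direct proof of the one-sided case of this principle that we need. For $Q=1$, our coloring matrix corresponds to $T$ edge-disjoint trees in a complete bipartite graph. Decompositions of such graphs into forests are classical~\cite{nw64,be64}, and their connection with generic ranks is familiar from rigidity theory~\cite{wh88}. Our contribution is the explicit construction for all parameters and the short proof that results. No theorem of the cited works is used in the proof.

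Section~\ref{sec:syst} describes the channel, and Section~\ref{sec:bound} states the bound. The proof is completed in Sections~\ref{sec:prop} and~\ref{sec:density} and two short appendices.

\emph{Notation}: We write $[M\!:\!N]$ for the set of integers from $M$ to $N$. Vectors and matrices are in boldface, and random quantities are in sans serif type. The entries of $\bs{v}$ with indices in $\sI$ form the vector $[\bs{v}]_{\sI}$. The $q$th unit vector is $\bs{e}_q$, the Frobenius norm is $\|\cdot\|_{\mathrm F}$, and the proper complex Gaussian distribution is $\CN$. The complex Jacobian matrix of a polynomial mapping $\phi$ is $\bs{J}_\phi$. Densities, null sets, and ``a.a.''\ refer to Lebesgue measure. We will use the standard fact that the zeros of a nonzero polynomial form a null set.

\section{System Model}\label{sec:syst}

In one block, transmit antenna $t\in[1\!:\!T]$ sends the symbols $\mathsf{x}_{t,\ell}$, $\ell\in[1\!:\!L]$. Its $L$ gains to receive antenna $r\in[1\!:\!R]$ are the entries of $\bs{Z}_{r,t}\rv{s}_{r,t}$, where $\bs{Z}_{r,t}\in\IC^{L\times Q}$ is deterministic and $\rv{s}_{r,t}=(\mathsf{s}_{r,t,q})_{q\in[1:Q]}$ is random. The blocks $\bs{Z}_{r,t}$ make up the coloring matrix $\bs{Z}\in\IC^{RL\times TQ}$. The noiseless output of antenna $r$ at time $\ell$ is
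\begin{equation}\label{eq:ybar}
\bar{\mathsf{y}}_{r,\ell}=\sum_{t\in[1:T]}\mathsf{x}_{t,\ell}\,[\bs{Z}_{r,t}\rv{s}_{r,t}]_\ell\,.
\end{equation}
After stacking these quantities into $\rv{x}\in\IC^{TL}$, $\rv{s}\in\IC^{TQR}$, and $\bar{\rv{y}}\in\IC^{RL}$, the received vector at SNR $\rho$ is
\begin{equation}\label{eq:model}
\rv{y}=\sqrt{\rho/T}\,\bar{\rv{y}}+\rv{n}\,.
\end{equation}
Here, $\rv{s}\sim\CN(\bs{0},\bs{I}_{TQR})$, $\rv{n}\sim\CN(\bs{0},\bs{I}_{RL})$, and $\rv{x}$ are independent, and $\rv{s}$ and $\rv{n}$ are drawn afresh in every block. We abbreviate \eqref{eq:ybar} as
\[
\bar{\rv{y}}=\phi_{\bs{Z}}(\rv{x},\rv{s})=\bs{B}(\rv{x})\,\rv{s}\,,
\]
where $\phi_{\bs{Z}}$ is a polynomial mapping and the $RL\times TQR$ matrix $\bs{B}(\bs{x})$ is linear in $\bs{x}$.

\section{The Lower Bound on the Capacity Pre-log}\label{sec:bound}

The capacity of the channel \eqref{eq:model} and its pre-log are
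\[
C(\rho)=\frac1L\sup I(\rv{x};\rv{y})\,,\qquad
\chi\triangleq\liminf_{\rho\to\infty}\frac{C(\rho)}{\log\rho}\,,
\]
where the supremum is over all inputs with $\E[\|\rv{x}\|^2]\leq TL$. By using the lower limit, we avoid assuming that the limit exists. As in~\cite{ko12}, we first state a bound obtained with all transmit antennas active.

\begin{pro}\label{pro:main}
For a.a.\ $\bs{Z}\in\IC^{RL\times TQ}$,
\begin{equation}\label{eq:prop}
\chi\geq\clow(T)\triangleq\min\bigg\{T\bigg(1-\frac1L\bigg),\,R\bigg(1-\frac{TQ}{L}\bigg)\bigg\}.
\end{equation}
\end{pro}
\begin{IEEEproof}
The proof is given in Section~\ref{sec:prop}.
\end{IEEEproof}

Optimizing the number of active antennas yields the main theorem of~\cite{ko12}.

\begin{theorem}\label{th:main}
Let
\begin{align*}
\Topt&\triangleq\frac{RL}{L+RQ-1}\leq\min\{R,L/Q\}\,,\\
\eta&\triangleq\max\bigg\{R\bigg(1-\frac{\lceil\Topt\rceil Q}{L}\bigg),\,\lfloor\Topt\rfloor\bigg(1-\frac1L\bigg)\bigg\}.
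\end{align*}
For all $\bs{Z}\in\IC^{RL\times TQ}$ outside a null set,
\[
\chi\geq\begin{cases}T(1-1/L)&\text{if }T\leq\Topt\\ \eta&\text{if }T>\Topt\,.\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
The bound on $\Topt$ holds because $L+RQ-1\geq\max\{L,RQ\}$. For $T'\in[1\!:\!T]$, silence the last $T-T'$ antennas and scale the other inputs by $\sqrt{T/T'}$. This realizes the channel with $T'$ transmit antennas whose coloring matrix consists of the first $T'Q$ columns of $\bs{Z}$. By Proposition~\ref{pro:main}, $\chi\geq\clow(T')$ unless these columns lie in a null set. Hence, for a.a.\ $\bs{Z}$, we have $\chi\geq\clow(T')$ for every $T'\in[0\!:\!T]$, the case $T'=0$ being trivial.

The minimum defining $\clow(T')$ equals its first term for $T'\leq\Topt$ and its second term for $T'\geq\Topt$. If $T\leq\Topt$, take $T'=T$. Otherwise, both $\lceil\Topt\rceil$ and $\lfloor\Topt\rfloor$ belong to $[0\!:\!T]$, and these two choices give the two terms in $\eta$.
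\end{IEEEproof}

\begin{remark}
Proposition~\ref{pro:main} does not need the assumption $T\leq R$ made in~\cite{ko12}. Moreover, our proof covers every coloring matrix covered there (see Definition~\ref{def:Z}).
\end{remark}

\begin{remark}
The finite-entropy argument of~\cite{ko12,ko14} gives a capacity lower bound with remainder $\mathcal{O}(1)$, whereas ours has remainder $o(\log\rho)$. The remainder plays no role in Proposition~\ref{pro:main} or Theorem~\ref{th:main}.
\end{remark}

\section{Proof of Proposition \ref{pro:main}}\label{sec:prop}

We may assume $L>TQ$, since otherwise $\clow(T)\leq0$. Set
\[
D\triangleq\min\{TQR+T(L-1),\,RL\}\,,
\]
so that $L\clow(T)=D-TQR$. We choose $\rv{x}\sim\CN(\bs{0},\bs{I}_{TL})$ and use the chain rule
\begin{equation}\label{eq:chain}
I(\rv{x};\rv{y})=I(\rv{x},\rv{s};\rv{y})-I(\rv{s};\rv{y}\,|\,\rv{x})\,.
\end{equation}

Given $\rv{x}$, the channel from $\rv{s}$ to $\rv{y}$ is linear and Gaussian, with matrix $\sqrt{\rho/T}\,\rv{B}$, where $\rv{B}\triangleq\bs{B}(\rv{x})$. Each eigenvalue of $\rv{B}^{\mathrm H}\rv{B}$ is at most $\|\rv{B}\|_{\mathrm F}^2$, and $\E[\|\rv{B}\|_{\mathrm F}^2]=\|\bs{Z}\|_{\mathrm F}^2$. Jensen's inequality therefore gives
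\begin{align}
I(\rv{s};\rv{y}\,|\,\rv{x})&=\E\big[\log\det\big(\bs{I}_{TQR}+(\rho/T)\rv{B}^{\mathrm H}\rv{B}\big)\big]\notag\\
&\leq TQR\,\log\big(1+\rho\|\bs{Z}\|_{\mathrm F}^2/T\big)\,.\label{eq:upper}
\end{align}
For the other term in \eqref{eq:chain}, we use the following lemma.

\begin{lemma}\label{lem:info}
Let $\rv{v}\in\IC^D$ have a density and a finite second moment, and let $\rv{w}\sim\CN(\bs{0},\bs{I}_D)$ be independent of $\rv{v}$. Then
\[
\liminf_{\rho\to\infty}\frac{I(\rv{v};\sqrt{\rho}\,\rv{v}+\rv{w})}{\log\rho}\geq D\,.
\]
\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~A.
\end{IEEEproof}

In the next section, we show that for a.a.\ $\bs{Z}$ there is a set $\sI$ of $D$ output indices such that $[\bar{\rv{y}}]_{\sI}$ has a density. Its second moment is at most $\E[\|\bar{\rv{y}}\|^2]=\|\bs{Z}\|_{\mathrm F}^2$. The data-processing inequality and Lemma~\ref{lem:info}, applied at SNR $\rho/T$, then yield
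\begin{equation}\label{eq:lower}
I(\rv{x},\rv{s};\rv{y})\geq I\big([\bar{\rv{y}}]_{\sI};[\rv{y}]_{\sI}\big)\geq D\log\rho-o(\log\rho)\,.
\end{equation}
Inserting \eqref{eq:upper} and \eqref{eq:lower} into \eqref{eq:chain} gives $L\chi\geq D-TQR$, which is \eqref{eq:prop}.

\section{Proof that $[\bar{\rv{y}}]_{\sI}$ Has a Density}\label{sec:density}

Write $\bs{u}\triangleq(\bs{x},\bs{s})\in\IC^N$, where $N\triangleq TL+TQR$.

\begin{definition}\label{def:Z}
A coloring matrix $\bs{Z}$ belongs to the set $\sZ$ if $\bs{J}_{\phi_{\bs{Z}}}(\bs{u})$ has rank at least $D$ for some $\bs{u}\in\IC^N$.
\end{definition}

The set in \cite[Def.~1]{ko12} is defined by the nonsingularity of a $D\times D$ submatrix of $\bs{J}_{\phi_{\bs{Z}}}$, so it is contained in $\sZ$.

\begin{lemma}\label{lem:rank}
For $L>TQ$, the complement of $\sZ$ is a null set.
\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~B.
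\end{IEEEproof}

Fix $\bs{Z}\in\sZ$. Choose a point $\bs{u}_0$ and a set $\sI$ indexing $D$ linearly independent rows of $\bs{J}_{\phi_{\bs{Z}}}(\bs{u}_0)$. Complete these rows to a basis of $\IC^N$ with unit vectors $\bs{e}_j^{\mathrm T}$, $j\in\mathcal{J}$, and define
\[
\psi\colon\IC^N\to\IC^N,\quad \bs{u}\mapsto\big([\phi_{\bs{Z}}(\bs{u})]_{\sI},[\bs{u}]_{\mathcal{J}}\big)\,.
\]
The polynomial $\det\bs{J}_\psi$ is nonzero at $\bs{u}_0$, and hence outside a null set. By the inverse function theorem, the set where it is nonzero is a countable union of open sets on each of which $\psi$ is a diffeomorphism onto its image. Diffeomorphisms preserve null sets. Thus, the preimage under $\psi$ of any null set is a null set.

Since $(\rv{x},\rv{s})$ has a density, $\psi(\rv{x},\rv{s})$ falls into any given null set with probability zero. It therefore has a density, and so does its subvector $[\bar{\rv{y}}]_{\sI}$.

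\section*{Appendix A:\, Proof of Lemma \ref{lem:info}}

Let $f$ be the density of $\rv{v}$, and let $\rv{z}\triangleq\sqrt{\rho}\,\rv{v}+\rv{w}$. Let $\mathsf{b}$ be the indicator of the event $\{f(\rv{v})\leq K\}$, where $K$ is large enough that $\alpha\triangleq\Pr\{\mathsf{b}=1\}>0$. Given $\mathsf{b}=1$, the density of $\sqrt{\rho}\,\rv{v}$ is at most $K/(\alpha\rho^D)$. The conditional density of $\rv{z}$ is an average of translates of this density and obeys the same bound. Hence, $h(\rv{z}\,|\,\mathsf{b}=1)\geq\log(\alpha\rho^D/K)$. Because $\mathsf{b}$ is a function of $\rv{v}$,
\begin{align*}
I(\rv{v};\rv{z})&=I(\mathsf{b};\rv{z})+I(\rv{v};\rv{z}\,|\,\mathsf{b})\\
&\geq\alpha\,\big[h(\rv{z}\,|\,\mathsf{b}=1)-h(\rv{w})\big]\\
&\geq\alpha\,\big[D\log\rho+\log(\alpha/K)-D\log(\pi e)\big]\,.
\end{align*}
The lower limit in the lemma is thus at least $\alpha D$, and $\alpha\to1$ as $K\to\infty$.

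\section*{Appendix B:\, Proof of Lemma \ref{lem:rank}}

It suffices to find one pair $(\bs{Z}_0,\bs{u}_0)$ for which the Jacobian matrix has rank at least $D$. Indeed, some $D\times D$ minor of $\bs{J}_{\phi_{\bs{Z}}}(\bs{u}_0)$ is then a nonzero polynomial in $\bs{Z}$, and its zero set contains the complement of $\sZ$. In what follows, the time index $\ell$ is an integer that is read modulo $L$ when it labels a symbol or a row.

\emph{Windows}: For $r\in[0\!:\!R]$ and $t\in[1\!:\!T+1]$, define the handover times
\[
p_{r,t}\triangleq\bigg\lfloor r\theta+\frac{tL}{T}\bigg\rfloor,\quad\text{where }\theta\triangleq\min\bigg\{\frac LT-Q,\,\frac{L-1}{R}\bigg\}.
\]
Since $\theta>0$, they are nondecreasing in $r$. The inequalities $\theta+Q\leq L/T$ and $R\theta\leq L-1$ give, for $r\in[1\!:\!R]$ and $t\in[1\!:\!T]$,
\begin{align}
p_{r,t}+Q&\leq p_{r-1,t+1}\,,\label{eq:a}\\
p_{R,t}-p_{0,t}&\leq L-1\,.\label{eq:b}
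\end{align}
By the choice of $\theta$, at least one of \eqref{eq:a} and \eqref{eq:b} is an equality for all of these indices. Receive antenna $r$ will hear transmit antenna $t$ during the window
\[
\sW_{r,t}\triangleq[\,p_{r-1,t}:p_{r,t}+Q-1\,]\,.
\]
By \eqref{eq:a} and $p_{r-1,T+1}=p_{r-1,1}+L$, the windows $\sW_{r,1},\dots,\sW_{r,T}$ are disjoint subsets of an interval of $L$ consecutive integers. Their elements are thus distinct modulo $L$. The total size of all windows is
\[
\sum_{r,t}|\sW_{r,t}|=TQR+\sum_{t}(p_{R,t}-p_{0,t})\,.
\]
If \eqref{eq:a} is an equality, the windows of each receive antenna fill their interval, and the total is $RL$. If \eqref{eq:b} is an equality, the total is $TQR+T(L-1)$. In both cases, it is at least $D$.

\emph{Coloring matrix}: Define $\bs{Z}_0$ by letting row $\ell$ of its block $(r,t)$ be
\[
\begin{cases}
\bs{e}_1^{\mathrm T}&\text{if }\ell\in[\,p_{r-1,t}:p_{r,t}\,]\\
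\bs{e}_q^{\mathrm T}&\text{if }\ell=p_{r,t}+q-1,\ q\in[2\!:\!Q]\,,
\end{cases}
\]
and by setting all remaining rows to zero. For $\ell\in\sW_{r,t}$, only one term of the sum \eqref{eq:ybar} survives, so that $\bar y_{r,\ell}=x_{t,\ell}\,s_{r,t,1}$ in the first case and $\bar y_{r,\ell}=x_{t,\ell}\,s_{r,t,q}$ in the second.

\emph{Rank}: Let $\bs{u}_0$ be the point with all $x_{t,\ell}=1$ and all $\bs{s}_{r,t}=\bs{e}_1$. At this point, the rows of the Jacobian matrix that belong to $\sW_{r,t}$, written as differentials, are
\[
d\bar y_{r,\ell}=\begin{cases}
ds_{r,t,1}+dx_{t,\ell}&\text{if }\ell\in[\,p_{r-1,t}:p_{r,t}\,]\\
ds_{r,t,q}&\text{if }\ell=p_{r,t}+q-1,\ q\in[2\!:\!Q]\,.
\end{cases}
\]
List these rows in the lexicographic order of $(t,r,\ell)$. Each of them contains a variable that appears in no earlier row, namely,
\begin{itemize}
\item $s_{r,t,1}$ if $\ell=p_{r-1,t}$;
\item $x_{t,\ell}$ if $p_{r-1,t}<\ell\leq p_{r,t}$;
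\item $s_{r,t,q}$ if $\ell=p_{r,t}+q-1$ with $q\in[2\!:\!Q]$.
\end{itemize}
To verify the second case, note that the earlier rows contain symbols $x_{t,\ell'}$ of antenna $t$ only for $p_{0,t}\leq\ell'<\ell$. Since $\ell\leq p_{R,t}$, it follows from \eqref{eq:b} that no such $\ell'$ is congruent to $\ell$ modulo $L$.

The listed rows and the columns of these variables thus form a triangular matrix with unit diagonal and size at least $D$. This proves the lemma.

\begin{remark}
For $T=2$, $R=3$, $L=4$, and $Q=1$, we have $p_{r,t}=r+2t$. Omitting the index $q$, the noiseless outputs for $\bs{Z}_0$ are
\[
(\bar y_{r,\ell})=\begin{pmatrix}
x_{2,1}s_{1,2}&x_{1,2}s_{1,1}&x_{1,3}s_{1,1}&x_{2,4}s_{1,2}\\
x_{2,1}s_{2,2}&x_{2,2}s_{2,2}&x_{1,3}s_{2,1}&x_{1,4}s_{2,1}\\
x_{1,1}s_{3,1}&x_{2,2}s_{3,2}&x_{2,3}s_{3,2}&x_{1,4}s_{3,1}
\end{pmatrix}.
\]
Starting from the pilot $x_{1,2}$, successive divisions recover $s_{1,1}$, $x_{1,3}$, $s_{2,1}$, $x_{1,4}$, $s_{3,1}$, and $x_{1,1}$. The pilot $x_{2,4}$ does the same for the second transmit antenna.
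\end{remark}

\end{document}
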